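\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{defn}{Definition}

\begin{document}

\title{\textbf{On embedding all $n$-manifolds \\ in codimension one: a mod $2$ count}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge 6$. For every closed $(n+1)$-manifold $W$, some smooth,
simply-connected, closed $n$-manifold has no topologically flat
embedding into $W$. Ding, Wang and Yao proved this when $n$ is
composite and not a power of $2$. We give a short proof for all
$n\ge 6$, by a count over the field with two elements and surgery on
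circles and $2$-spheres.
\end{abstract}

\section{Introduction and prerequisites}
\label{section:intro}

By Whitney's theorem, the one manifold $S^{2n}$ contains a copy of
every smooth closed $n$-manifold. Ding, Wang and Yao \cite{DWY} asked
how much of this codimension can be saved by choosing a better target.
The first case of their problem is the following.

\textit{Is there a closed $(n+1)$-manifold into which all connected,
closed $n$-manifolds embed?}

{\bf Examples.} (i) For $n=2$ there is one, namely
$\mathbb{RP}^3\#\mathbb{RP}^3$ (see \cite{DWY}).

(ii) For $n=3$ there is none. This is due to Kawauchi \cite{Ka} for
orientable targets and to Shiomi \cite{Shi} for non-orientable ones.

\medskip
As in \cite{DWY}, an embedding of $M$ into $W$ is called
\textit{topologically flat} if it extends to an embedding of
$M\times[0,1]$. The main theorem of \cite{DWY} says that, when $n$ is
composite and not a power of $2$, no connected, closed
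$(n+1)$-manifold admits such embeddings of all smooth,
simply-connected, closed $n$-manifolds. Every such $n$ is at least
$6$, so that theorem is contained in the one proved here.

\textbf{Theorem~\ref{thm:embed}.} \textit{Let $n\ge 6$, and let $W$ be
a closed topological $(n+1)$-manifold. Then there is a smooth,
simply-connected, closed $n$-manifold with no topologically flat
embedding into $W$.}

\begin{rem}
The same conclusion was expected in \cite{DWY} for all $n\ge 5$. We
know of no earlier proof when $n$ is a prime or a power of $2$. Our
argument does not apply to $n=5$.
\end{rem}

The plan of the proof is that of \cite{DWY}: an embedding forces a
multilinear function on cohomology to be ``special'', most functions
are not special, and a non-special one is realized by a manifold. No
result of that paper is used. There the plan is carried out over
$\RR$, by means of six types of real Jordan blocks, transcendence
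degrees, the construction of a Poincar\'e duality algebra, and
Sullivan's rational realization theorem \cite{Su2}. Working over
$\FF_2$, we need none of these. What helps is that of two distinct
scalars in $\FF_2$, one is $0$ and the other is $1$. We also need no
orientations, and no distinction between separating and non-separating
embeddings.

Several other ideas have precedents. The comparison of cubically many
coefficients with quadratically many parameters appears in Sullivan's
note \cite{Su1} on $3$-manifolds, and Sikora \cite{Si} used generic cup
products to restrict surfaces in $3$-manifolds. Our count is of the
kind used by Ol'shanskii \cite{Ol} to find forms over a finite field
without large isotropic subspaces. Triple cup products mod $p$ obstruct
embeddings into $S^4$ in the work of Niu \cite{Ni}. Jethva \cite{Je}
realizes alternating $n$-linear functions on $H^1(\,\cdot\,;\ZZ)$ by
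connected sums and surgery on circles, and
Proposition~\ref{prop:realize} is a mod $2$, degree two analogue of his
construction.

\medskip
\textbf{Organization and outline of the proof.}

We attach to each closed $n$-manifold $M$ a $q$-linear function $F_M$
on $H^2(M;\FF_2)$, where $q=\lfloor n/2\rfloor\ge 3$. In
Section~\ref{section:obstr} we show that if $M$ embeds into $W$ and
$H^2(M;\FF_2)$ is large, then $F_M$ satisfies $\binom kq$ linear
equations determined by $2k$ vectors. In Section~\ref{section:special}
we show that these equations are independent, and conclude that some
function satisfies no such system. In Section~\ref{section:main} we
realize this function by a manifold.

\medskip
{\bf Prerequisites on forms and surgery.} Homology and cohomology have
coefficients in $\FF_2$ unless others are shown, and
$\beta_i(X)=\dim H^i(X)$. All vector spaces are finite dimensional over
$\FF_2$. Fix $n\ge 6$ and write
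$$n=2q+\varepsilon,\qquad q\ge 3,\quad \varepsilon\in\{0,1\}.$$
A \textit{form} on a vector space $V$ is a $q$-linear function
$V^q\to\FF_2$; no symmetry is assumed. If $\varphi:V\to A$ is linear
and $G$ is a form on $A$, then $\varphi^*G$ is the form
$G(\varphi(v_1),\ldots,\varphi(v_q))$ on $V$. For a closed $n$-manifold
$M$, define a form on $H^2(M)$ by
$$F_M(v_1,\ldots,v_q)=\langle v_1\cup\cdots\cup v_{q-1}\cup
\Sq^{\varepsilon}v_q,\,[M]\rangle .$$
Here $\Sq^0$ is the identity and $\Sq^1$ is the Bockstein.

\begin{lem}\label{lem:bordism}
Let $Z$ be a compact $(n+1)$-manifold with $\partial Z=M_0\sqcup M_1$,
and let $f:H^2(Z)\to H^2(M_0)$ and $g:H^2(Z)\to H^2(M_1)$ be the
restrictions. Then $f^*F_{M_0}=g^*F_{M_1}$.
\end{lem}

\begin{proof}
The classes $[M_0]$ and $[M_1]$ have the same image in $H_n(Z)$, and
cup products and $\Sq^1$ are natural.
\end{proof}

We use two textbook facts about a smooth closed $n$-manifold $N$
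(cf.\ \cite{Mi}).

(S1) Let $N'$ be the result of surgery on disjoint framed $p$-spheres
in $N$, and let $Z$ be the trace, so $\partial Z=N\sqcup N'$. Up to
homotopy, $Z$ is obtained from $N$ by attaching $(p+1)$-cells along the
spheres, and from $N'$ by attaching $(n-p)$-cells.

(S2) If $N$ is spin, then finitely many maps of circles or $2$-spheres
into $N$ are homotopic to disjoint embeddings with trivial normal
bundles. Circles can be framed so that the trace is spin. (This follows
from general position and $\pi_1({\rm SO}(r))=\ZZ/2$ for $r\ge3$.)

\section{A homological obstruction to the embedding}
\label{section:obstr}

Let $R_k$ be the set of tuples $I=(i_1,\ldots,i_q)$ with
$1\le i_1<\cdots<i_q\le k$. Given vectors $x_1,\ldots,x_k$, we write
$x_I=(x_{i_1},\ldots,x_{i_q})$.

\begin{prop}\label{prop:obstr}
Suppose that a closed $n$-manifold $M$ has a topologically flat
embedding into a closed $(n+1)$-manifold $W$, and that
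$\beta_2(M)\ge 4k+\beta_3(W)$. Then there are
$x_1,\ldots,x_k,y_1,\ldots,y_k\in H^2(M)$ such that, with $F=F_M$,

(i) $x_i\notin\spn\{x_1,\ldots,x_{i-1},y_1,\ldots,y_i\}$ for
$1\le i\le k$,

(ii) $F(x_I)=F(y_I)$ for all $I\in R_k$.
\end{prop}

\begin{proof}
After shrinking the interval, we may assume that $M\times[0,1]\subset W$
lies in the interior of a larger product. Then
$C=W\setminus(M\times(0,1))$ is a compact manifold, possibly
disconnected, with boundary $M\times\{0,1\}$. Let
$f,g:H^2(C)\to H^2(M)$ be the restrictions to these two copies of $M$.
In the Mayer--Vietoris sequence
$$H^2(M\times[0,1])\oplus H^2(C)\longrightarrow H^2(M)\oplus H^2(M)
\stackrel{\delta}{\longrightarrow}H^3(W),$$
the first map is $(z,u)\mapsto(z+f(u),z+g(u))$. So $\delta(x,0)=0$
implies $x=f(u)+g(u)$ for some $u$, and therefore
$$\operatorname{rank}(f+g)\ge\beta_2(M)-\beta_3(W)\ge 4k.$$

Choose $u_1,\ldots,u_{2k}\in H^2(C)$ one after another so that
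$$f(u_i)+g(u_i)\notin E_i:=\spn\{f(u_j),g(u_j)\mid j<i\}.$$
This is possible because $\dim E_i<4k$. Let $\eta_i$ be a linear
function on $H^2(M)$ which vanishes on $E_i$ and is $1$ on
$f(u_i)+g(u_i)$. As the field is $\FF_2$, the pair
$(\eta_i(f(u_i)),\eta_i(g(u_i)))$ is $(1,0)$ or $(0,1)$. Interchanging
$f$ and $g$ if necessary, we may assume that it is $(1,0)$ for at least
$k$ indices. Keep $k$ of these indices, renumber them in order, and put
$x_i=f(u_i)$, $y_i=g(u_i)$. Then $\eta_i$ is $1$ on $x_i$ and $0$ on
$x_1,\ldots,x_{i-1},y_1,\ldots,y_i$, which gives (i).
Lemma~\ref{lem:bordism}, applied to $C$, gives (ii).
\end{proof}

\section{Counting special forms}
\label{section:special}

We give a name to the conclusion of Proposition~\ref{prop:obstr},
adapting a term from \cite{DWY}.

\begin{defn}
A form $F$ on $V$ is \textit{$k$-special} if (i) and (ii) hold for some
$x_1,\ldots,x_k,y_1,\ldots,y_k\in V$.
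\end{defn}

For a form $G$ on $A$, let $L(V,G)$ be the vector space spanned by the
forms $\varphi^*G$, where $\varphi$ runs over all linear maps $V\to A$.

\begin{prop}\label{prop:special}
If $G\ne0$, $\dim V=m$ and $\binom kq>2mk$, then $L(V,G)$ contains a
form which is not $k$-special.
\end{prop}

\begin{proof}
Put $L=L(V,G)$, and fix vectors $x_i,y_i$ satisfying (i). We claim that
the $\binom kq$ linear functions
$$\lambda_J:L\to\FF_2,\qquad \lambda_J(F)=F(x_J)-F(y_J)\qquad(J\in R_k)$$
are linearly independent.

From the list $y_1,x_1,y_2,x_2,\ldots,y_k,x_k$ delete every vector
which lies in the span of its predecessors. By (i), no $x_i$ is
deleted. Extend what remains to a basis of $V$, and let $\xi_i$ be the
coordinate function of the basis vector $x_i$. Then
$$\xi_i(x_j)=\delta_{ij},\qquad \xi_i(y_j)=0\ \text{ for } j\le i.$$
Choose $a_1,\ldots,a_q\in A$ with $G(a_1,\ldots,a_q)=1$. For
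$I\in R_k$, define $\varphi_I:V\to A$ by
$$\varphi_I(v)=\xi_{i_1}(v)\,a_1+\cdots+\xi_{i_q}(v)\,a_q .$$
This map sends $x_{i_s}$ to $a_s$. It sends the other $x_j$ to zero,
and also every $y_j$ with $j\le i_1$. Hence
$$\lambda_J(\varphi_I^*G)=\delta_{IJ}\qquad\text{whenever } j_1\le i_1 .$$
Given a non-empty subset $S\subset R_k$, take $I\in S$ with largest
first entry. Then $\sum_{J\in S}\lambda_J$ has the value $1$ on
$\varphi_I^*G$. This proves the claim.

So exactly $2^{-\binom kq}|L|$ forms in $L$ satisfy (ii) for the fixed
vectors. There are at most $2^{2mk}$ choices of the vectors. The number
of $k$-special forms in $L$ is therefore at most
$2^{2mk-\binom kq}|L|<|L|$.
\end{proof}

\section{The main theorem}
\label{section:main}

\begin{thm}\label{thm:embed}
Let $n\ge 6$, and let $W$ be a closed topological $(n+1)$-manifold.
Then there is a smooth, simply-connected, closed $n$-manifold with no
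topologically flat embedding into $W$.
\end{thm}

It remains to realize the form given by
Proposition~\ref{prop:special}. We begin with one manifold whose form
is non-zero.

\begin{lem}\label{lem:seed}
There is a smooth, simply-connected, closed spin $n$-manifold $P$ with
$F_P\ne0$.
\end{lem}

\begin{proof}
The manifold $Q=\mathbb{RP}^3\times T^{n-3}$ is parallelizable, hence
spin. The ring $H^*(Q)$ is generated by classes
$t,s_1,\ldots,s_{n-3}$ of degree one, with relations $t^4=s_i^2=0$. Put
$a_q=s_1t$, so that $\Sq^\varepsilon a_q=s_1t^{1+\varepsilon}$. The
monomial $s_2\cdots s_{n-3}\,t^{2-\varepsilon}$ has degree $2q-2$, so
it is a product $a_1\cdots a_{q-1}$ of classes of degree two. Then
$$F_Q(a_1,\ldots,a_q)=\langle s_1\cdots s_{n-3}\,t^3,[Q]\rangle=1.$$

By (S2) we can do surgery on circles generating $\pi_1(Q)$ so that the
trace $Z$ is spin. The resulting manifold $P$ is spin, and by (S1) both
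$Z$ and $P$ are simply-connected. Since $H^3(Z,Q)=0$, the classes $a_i$
extend over $Z$. Lemma~\ref{lem:bordism} now gives $F_P\ne0$.
\end{proof}

\begin{prop}\label{prop:realize}
Let $V$ be a non-zero vector space and $F\in L(V,F_P)$. There are a
smooth, simply-connected, closed $n$-manifold $M$ and an isomorphism
$H^2(M)\cong V$ which identifies $F_M$ with $F$.
\end{prop}

\begin{proof}
Write $F=\varphi_1^*F_P+\cdots+\varphi_r^*F_P$ with
$\varphi_j:V\to H^2(P)$. Adding the same term twice does not change the
sum, and $H^2(P)\neq 0$, so we may assume that
$\varphi=(\varphi_1,\ldots,\varphi_r)$ is injective. Let $N$ be the
connected sum of $r$ copies of $P$; it is simply-connected and spin.
The pinch map $N\to P\vee\cdots\vee P$ identifies $H^2(N)$ with
$H^2(P)^r$, and $F_N$ with the direct sum of $r$ copies of $F_P$. Thus
$\varphi$ identifies $V$ with a subspace of $H^2(N)$ on which $F_N$
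restricts to $F$.

Choose a basis of the annihilator of $V$ in $H_2(N)$. Since $N$ is
simply-connected, the map $\pi_2(N)\cong H_2(N;\ZZ)\to H_2(N)$ is onto.
By (S2), the basis is represented by disjoint framed $2$-spheres. Let
$M$ be the result of surgery on them, and $Z$ the trace.

By (S1), $Z$ is $N$ with $3$-cells attached along these spheres. So $Z$
is simply-connected, and restriction maps $H^2(Z)$ isomorphically onto
the space of classes in $H^2(N)$ which vanish on the spheres. That
space is $V$. On the other hand, $Z$ is $M$ with cells of dimension
$n-2\ge4$ attached. So $M$ is simply-connected, and restriction
$H^2(Z)\to H^2(M)$ is an isomorphism. By Lemma~\ref{lem:bordism}, the
resulting isomorphism $H^2(M)\cong V$ identifies $F_M$ with $F$.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:embed}.} Put $b=\beta_3(W)$, which is
finite since $W$ is a closed manifold. As $q\ge3$, there is a positive
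integer $k$ with
$$\binom kq>2k(4k+b).$$
Let $V=\FF_2^{4k+b}$. By Lemma~\ref{lem:seed} and
Proposition~\ref{prop:special}, some $F\in L(V,F_P)$ is not
$k$-special. Let $M$ be the manifold which
Proposition~\ref{prop:realize} gives for $F$. Then $\beta_2(M)=4k+b$
and $F_M$ is not $k$-special. By Proposition~\ref{prop:obstr}, $M$ has
no topologically flat embedding into $W$. \hfill $\Box$

\end{document}
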